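\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem-non}{Theorem}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\bB}{\beta_{\mathrm{Bayes}}}

\begin{document}
\title{Dissipation and the Failure of\\ Randomly Initialized MCMC in Sparse PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lower bounds for Markov chain Monte Carlo (MCMC) in high-dimensional inference are usually proved by exhibiting a free energy well, and so they apply to a chain that is started at equilibrium inside the well. We give a method for proving lower bounds from a uniformly random start. It rests on two stability theorems for reversible chains with an arbitrary initial law: however long the chain runs, its output is sensitive only to the transitions at which it dissipates free energy. For sparse PCA with sparsity up to a fixed power of the dimension, we deduce that the randomly initialized Metropolis chain fails for a superpolynomial time at \emph{every} temperature, throughout the hard regime. The bound equals the conjectured optimal sub-exponential runtime at the Bayesian temperature, at all higher temperatures, and at all sufficiently low temperatures. In the remaining window its exponent is at least the square root of the conjectured one. This answers, in that range of parameters, a question of Ben Arous, Wein and Zadik. For tensor PCA of order at least five, the same method shows that randomly initialized Metropolis and Glauber dynamics fail at signal strengths polynomially above the threshold for efficient algorithms.
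\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

\subsection{The Model}\label{sec:model}

We work with the binary sparse PCA model of Ben Arous, Wein and Zadik \cite{BWZ}. Write $S_k$ for the set of vectors in $\{0,1\}^n$ with exactly $k$ ones. The data is
\[ Y=\frac{\lambda}{k}xx^\top+W, \]
where $x\in S_k$ is hidden. The noise $W$ is symmetric, and its entries on and above the diagonal are independent centered Gaussians, of variance $1/n$ off the diagonal and $2/n$ on it. All parameters may depend on $n$, and $n\to\infty$.

The algorithm we study is the Metropolis chain for the Hamiltonian $H(v)=-v^\top Yv$ on $S_{k'}$. Its tuning parameters are the sparsity $k'$ and the inverse temperature $\beta\in[0,\infty]$. From a state $v$ the chain proposes a uniformly random $w\in S_{k'}$ at Hamming distance $2$, and moves there with probability $\min\{1,e^{-\beta(H(w)-H(v))}\}$. For $\beta=\infty$ it moves if and only if $H(w)\le H(v)$. We call the chain $(X_t)$, and we take \emph{$X_0$ uniform on $S_{k'}$, independent of everything else}.

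Two quantities organize the results:
\begin{equation}\label{eq:Delta}
\Delta:=\frac{k^2\log n}{\lambda^2 n},\qquad \rho:=\frac{\beta}{\bB},\quad\text{where } \bB:=\frac{\lambda n}{2k}.
\end{equation}
When $k'=k$ and $\rho=1$, the stationary law of the chain is the posterior of $x$.

\subsection{Our Contributions}

In the hard regime $\sqrt{k/n}\ll\lambda\ll\min\{1,k/\sqrt n\}$, the best known algorithms run in time $\exp(\tilde O(\Delta))$ \cite{DKWB,HSV}, and this is conjectured to be optimal. The evidence given in \cite{BWZ} is that the Gibbs measure has a free energy well of depth $\tilde\Omega(\Delta)$. Consequently, a chain started from the Gibbs measure \emph{conditioned on small overlap with $x$} needs time $\exp(\tilde\Omega(\Delta))$ to escape. This initial law depends on $x$ and is concentrated on states of very low energy, so it is not one that a user would run. The authors of \cite[Section 2.3]{BWZ} expected the same conclusion for a uniform start and left it open. We prove the following.

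\begin{theorem-non}\emph{(Main result, informal)}
Suppose that $\Delta\to\infty$, $k'\ge\Delta$ and $k(k')^{10}\le n^{1-\epsilon}$. At every $\beta\in[0,\infty]$, the uniformly initialized Metropolis chain needs $n^{\Omega(\sqrt\Delta)}$ steps to reach a useful overlap with $x$. Unless $1<\rho<\Delta$, it needs $n^{\Omega(\Delta)}$ steps, which is the conjectured runtime.
\end{theorem-non}

The hypothesis $\Delta\to\infty$ says that $\lambda$ is below the threshold of diagonal thresholding, and $k'\ge\Delta$ is the lower limit for ``informative'' sparsities in \cite{BWZ}. For $k'=k$ the theorem covers the whole hard regime when $k\le n^{1/11-\epsilon}$. At the Bayesian temperature and above, this range grows to $k\le n^{4/11-\epsilon}$.

The proof comes from two general theorems about reversible Markov chains (Section~\ref{sec:stability}). They need no mixing, no warm start and no description of the landscape. As a second application, we show that in tensor PCA of order $p$ the Metropolis chain at any fixed temperature, started at random, fails for a stretched exponential time when $1\ll\lambda\ll n^{(p-3)/2}$. Efficient algorithms succeed from $\lambda\approx n^{(p-2)/4}$ on, so for $p\ge5$ this is a polynomial gap between MCMC \emph{with its natural initialization} and the best algorithms.

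\begin{remark}\label{rem:tight}
The exponent $\Delta$ cannot be improved in general: for $\beta=0$ and $k'=\lceil\Delta\rceil$, the chain is a random walk that reaches any given state in $n^{O(\Delta)}$ steps. Our result falls short of a full answer to the question of \cite{BWZ} in two ways. In the window $1<\rho<\Delta$ we obtain the exponent $\max\{\rho,\Delta/\rho\}$ instead of $\Delta$. Also, our range of sparsities is smaller than theirs.
\end{remark}

\subsection{Prior Work: Algorithms and Lower Bounds}

The algorithmic picture for this model is as follows.
\begin{itemize}
\item {\bf Polynomial time}: The leading eigenvector is informative for $\lambda>1$, and diagonal thresholding \cite{JL} recovers $x$ once $\Delta$ is below a small constant.
\item {\bf Sub-exponential time}: Exhaustive search over supports of size $\tilde O(\Delta)$, followed by a boosting step, recovers $x$ in the hard regime \cite{DKWB,HSV}.
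\item {\bf MCMC with extra features}: In related models, local chains succeed when started from the full vertex set \cite{GJX}, or when combined with annealing and time averaging \cite{DS}.
\end{itemize}

\paragraph{Lower bounds.} Evidence for hardness comes from low-degree polynomials \cite{DKWB,SW,SoW} and from average-case reductions (see \cite{BJ} and its references). Neither gives an unconditional statement about a Markov chain run for a superpolynomial time. Direct lower bounds for MCMC go back to Jerrum \cite{Jerrum} for planted clique. They are now known for principal submatrix recovery \cite{GJS,BWZ}, tensor PCA \cite{BGJ}, sparse tensor PCA and regression \cite{CSZ}, and Gaussian additive models under the Franz--Parisi criterion \cite{FP}. These bounds concern a worst-case start or a start from a restricted Gibbs measure.

\paragraph{Comparison to \cite{CMZ}.} The closest earlier result with a natural start is due to Chen, Mossel and Zadik. They show that Jerrum's chain fails from the empty clique for a wide range of temperatures, though not for all. Their argument uses the fact that the energy is the clique size, which can be compared with a birth-and-death chain. In sparse PCA the energy is a Gaussian field with no such one-dimensional description. For spin glass Langevin dynamics, bounds from a random start are known on bounded time scales \cite{Sellke}. We know of no earlier lower bound for a uniformly initialized Metropolis chain in a Gaussian planted model that holds at all temperatures for superpolynomial times.

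\subsection{Free Energy Wells and Initialization}

A free energy well bounds the escape time by comparing the chain with its stationary version. The comparison loses a factor equal to the density of the initial law with respect to the Gibbs measure. For a uniform start this density can be as large as $e^{K}$, where $K$ is of the order of $\beta$ times the range of $H$. In general $K$ is much larger than the depth of the well, and the bound becomes vacuous. One also cannot simply couple the chain to a chain that sees pure noise. Over $n^{\Delta}$ steps it may examine every planted entry of $Y$ an enormous number of times.

Our method replaces the loss $e^K$ by a loss that is \emph{polynomial} in $K$. A reversible chain can dissipate only $O(K)$ units of free energy in its lifetime. We show that a change in the landscape affects where the chain ends up only through the transitions that account for this dissipation. Transitions that the chain crosses back and forth at local equilibrium do not matter, however often it crosses them.

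Several ingredients have precedents. Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{LMRRW} use the finiteness of total dissipation to prove \emph{positive} results for slowly mixing chains. Bounds on linear response in terms of entropy production are a theme of stochastic thermodynamics \cite{DeSa,PAE}, and Theorem~\ref{thm:A} is a non-infinitesimal statement in that spirit. The proof of Theorem~\ref{thm:B} pairs the potential of one network with the current of another, as in the Prager--Synge method \cite{PS}. Our use of it resembles the enhancement arguments of Aizenman and Grimmett \cite{AG}. At the lowest temperatures we use a variant of the isolation lemma \cite{MVV,BV}. We treat edges as intervals following Varopoulos \cite{Var}; see \cite{LP} for background on electrical networks.

\subsection*{Notation}
We identify a vector in $\{0,1\}^n$ with its support. The letter $C$ denotes an absolute constant that may change between lines. In informal statements, $\ll$, $\tilde O$ and $\tilde\Omega$ hide logarithmic factors. ``With high probability'' means with probability $1-o(1)$ over both the data and the chain, and inequalities involving $n$ are asserted for $n$ large.

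\section{Preliminaries}

\subsection{Metropolis Chains}

Let $\Omega$, with $|\Omega|\ge2$, be the vertex set of a finite $d$-regular graph, and let $\pi:\Omega\to(0,\infty)$ be weights, not necessarily normalized. The \emph{Metropolis chain for $\pi$} proposes a uniformly random neighbor $w$ of the current state $v$ and accepts it with probability $\min\{1,\pi(w)/\pi(v)\}$. For $B\subseteq\Omega$, let $\tau_B\ge0$ be the first time at which the chain is in $B$.

\subsection{Rescaling and Informative Parameters}\label{sec:rescale}

By symmetry, the law of the overlap process $\langle X_t,x\rangle$ does not depend on $x$, so we take $x$ uniform in $S_k$. Put $m(v)=\langle v,x\rangle$ and
\[ G=\sqrt n\,W,\qquad \kappa=\frac{\lambda\sqrt n}{k}=\sqrt{\frac{\log n}{\Delta}},\qquad b=\frac{\beta}{\sqrt n}=\frac{\rho\kappa}{2}. \]
For $s\ge0$ define
\[ G^s=G+s\,\mathrm{diag}(x),\qquad \pi^s(v)=\exp(b\,v^\top G^sv)=\pi^0(v)\,e^{bs\,m(v)}. \]
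For finite $\beta$, the chain of Section~\ref{sec:model} is the Metropolis chain for
\begin{equation}\label{eq:pi}
e^{-\beta H(v)}=\pi^\kappa(v)\,e^{b\kappa\,m(v)(m(v)-1)}.
\end{equation}

The boosting step of \cite[Section 2.1]{BWZ} requires a state whose overlap is of order $\sqrt{\Delta k'}$. For $k'\ge\Delta$ this is at least $\Delta$. We therefore bound from below the time
\[ \tau:=\min\{t\ge0:\ \langle X_t,x\rangle\ge\Delta\}. \]

\subsection{Networks and Dissipation}

Take a finite graph on $\Omega$, and attach to each $v\in\Omega$ a pendant \emph{exit edge} that ends at a new \emph{terminal} $v^\dagger$. Let $\mathcal E$ be the set of all edges, and fix a probability measure $\nu$ on $\Omega$. Given positive conductances $c=(c_e)_{e\in\mathcal E}$, consider the walk that starts from $\nu$, picks an incident edge with probability proportional to its conductance, and stops on reaching a terminal. Its \emph{exit law} $\omega_c$ gives to $v$ the probability that the walk stops at $v^\dagger$.

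\begin{definition}
For $K\ge1$, we call $c$ \emph{$K$-bounded} if $|\mathcal E|\le e^K$ and $e^{-K}\le c_e\le e^K$ for all $e$. Whenever $K$ is given, we put $u_*=e^{-2K}$.
\end{definition}

We view each edge as a unit interval. A \emph{function} is continuous on the resulting space and $C^1$ on each edge. We abbreviate
\[ \int_c F:=\sum_{e}c_e\int_eF,\qquad \nu(g):=\sum_v\nu(v)g(v),\qquad \omega_c(g):=\sum_v\omega_c(v)g(v^\dagger). \]
A product of two derivatives does not depend on how the edge is oriented.

The \emph{potential} $u=u_c$ is linear on edges and equals $u_*$ at the terminals. At $v\in\Omega$ it equals $u_*+N(v)/\sum_{e\ni v}c_e$, where $N(v)$ is the expected number of visits to $v$. It depends smoothly on $c$. The expected net number of crossings of $e=\{v,w\}$ from $v$ to $w$ is $c_e(u(v)-u(w))$. Telescoping along the walk therefore gives \emph{Green's identity}
\begin{equation}\label{eq:green}
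\int_cu'g'=\nu(g)-\omega_c(g)\qquad\text{for every function }g.
\end{equation}

\begin{definition}
The \emph{dissipation} on an edge $e=\{v,w\}$ is
\[ \sigma_c(e):=c_e\int_e\frac{(u')^2}{u}=c_e\,\big(u(v)-u(w)\big)\log\frac{u(v)}{u(w)}\ \ge 0 . \]
For a set of edges $\mathcal J$, we write $\sigma_c(\mathcal J)=\sum_{e\in\mathcal J}\sigma_c(e)$.
\end{definition}

Let $c$ be $K$-bounded and set $\varphi=\log(u/u_*)$. Since $c_{vv^\dagger}(u(v)-u_*)=\omega_c(v)\le1$, we have $u_*\le u\le u_*+e^K$. Applying \eqref{eq:green} to $g=\varphi$ gives the basic budget
\begin{equation}\label{eq:budget}
0\le\varphi\le4K,\qquad \sigma_c(\mathcal E)=\nu(\varphi)\le4K .
\end{equation}

For Metropolis weights $\pi$, a time horizon $T\ge1$ and a set $B\subseteq\Omega$, let $c[\pi,T,B]$ denote the conductances
\[ c_{vw}=\frac{\min\{\pi(v),\pi(w)\}}{d},\qquad c_{vv^\dagger}=\begin{cases}\pi(v)/T,& v\notin B,\\ \pi(v),& v\in B.\end{cases} \]
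If $|\log\pi|\le M$, they are $K$-bounded for any $K\ge M+\log T+2\log|\Omega|$. The horizon enters only through its logarithm.

\section{Main Results}

\subsection{Overview}

All results on sparse PCA are stated under the following assumption.

\begin{assumption}\label{ass}
The number $\epsilon\in(0,1)$ is fixed, $\Delta\to\infty$, and $k'\ge\Delta$.
\end{assumption}

We write $c_0=10^{-4}\epsilon^2$ and
\[ L:=\min\big\{\Delta,\ \max\{\rho,\ \Delta/\rho\}\big\}. \]
Thus $L\ge\sqrt\Delta$ always, and $L=\Delta$ if $\rho\le1$ or $\rho\ge\Delta$.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds and $k(k')^{10}\le n^{1-\epsilon}$. For any $\beta=\beta_n\in[0,\infty]$, the uniformly initialized Metropolis chain satisfies $\tau>n^{c_0L}$ with high probability.
\end{theorem}

\begin{remark}
The informative sparsities of \cite{BWZ} are $\Delta\le k'\le k^2/\Delta$. If $k\le n^{1/21-\epsilon}$, Theorem~\ref{thm:main} therefore covers every informative $k'$ and every $\beta$.
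\end{remark}

\subsection{Proof Techniques}

We stop the chain at a geometric time of mean about $T$, and stop it quickly if its overlap becomes large. A bound on $\tau$ then becomes a bound on an exit law. We compare this exit law with that of a reference network built from $G^\kappa$, a matrix that contains only the diagonal part of the signal and says very little about $x$. There are three temperature ranges.

\begin{itemize}
\item[(1)] {\bf High temperature} (Theorem~\ref{thm:high}). The signal changes conductances by moderate factors, and only near states that contain two planted coordinates. The reference network does not know which states these are, so they receive about a $(kk'/n)^2$ fraction of its dissipation. Theorem~\ref{thm:A} shows that the change is then harmless.

\item[(2)] {\bf Low temperature} (Theorem~\ref{thm:low}). Now the signal multiplies some conductances by huge factors, and may open routes that the reference walk never uses. At small overlap, however, the signal is dominated by a shift of the diagonal, which hides in the noise. Theorem~\ref{thm:B} shows that if one monotone deformation dissipates little on the edges that it moves, then \emph{every} smaller deformation is harmless.

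\item[(3)] {\bf Very low temperature} (Theorem~\ref{thm:verylow}). Here $K$ is too large to be useful. Instead we show that a constant fraction of the new coordinates that the chain accepts bring a definite gain in energy. The chain therefore touches few coordinates, and none of them is planted.
\end{itemize}

These three results combine to give Theorem~\ref{thm:main}; see Appendix~\ref{app:main}.

\subsection{Stability of Reversible Chains}\label{sec:stability}

The results of this section hold for every graph and every initial law $\nu$.

\begin{theorem}\label{thm:A}
Let $c$ and $\tilde c$ be $K$-bounded, and put $r_e=\tilde c_e/c_e$. Then
\[ \dTV(\omega_{\tilde c},\omega_c)\le3\left(\sum_e\frac{(r_e-1)^2}{r_e}\,\sigma_c(e)\right)^{1/2}. \]
\end{theorem}

\begin{theorem}\label{thm:B}
Let $(c^t)_{0\le t\le1}$ be $K$-bounded conductances such that each map $t\mapsto c^t_e$ is nondecreasing, continuous and piecewise $C^1$. Let $\mathcal J=\{e:c^1_e>c^0_e\}$. Then for every $\tilde c$ with $c^0\le\tilde c\le c^1$,
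\[ \dTV(\omega_{\tilde c},\omega_{c^0})\le26\left(K\int_0^1\sum_e(\partial_t\log c^t_e)^2\,\sigma_{c^t}(e)\,dt\right)^{1/2}+3\,\sigma_{c^1}(\mathcal J)^{1/2}. \]
\end{theorem}

In both theorems the right side involves no dissipation in the network $\tilde c$, which is the one we do not understand. In the second, the dependence on the size of the perturbation is logarithmic. The first theorem yields a general criterion for the failure of MCMC from a cold start.

\begin{corollary}\label{cor:cold}
Fix weights $\pi$, an initial law $\nu$ and $T\ge1$. Let $(V,B)$ be a random pair consisting of a map $V:\Omega\to\mathbb R$ and a set $B\subseteq\Omega$, with $|\log\pi|+|V|\le M$ almost surely. Let $K\ge M+\log T+2\log|\Omega|$ and
\[ \chi:=\max_{v\in\Omega}\ \E\Big[\cosh V(v)-1+Te^{|V(v)|}\one\{v\in B\}\Big]. \]
Then the Metropolis chain for $\pi e^V$, started from $\nu$, satisfies
\[ \Pr\{\tau_B\le T\}\le80\sqrt{K\chi}. \]
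\end{corollary}

In a planted model, $\log\pi$ is the noise, $V$ is the signal and $B$ is the set of states of large overlap. The quantity $\chi$ involves only the prior on the signal. The proofs are in Sections~\ref{sec:pfA} and~\ref{sec:pfB}.

\subsection{Low Temperature}

Put $\beta_1:=\sqrt n\,(k')^2\log^2n$. The next two theorems are proved in Sections~\ref{sec:pflow} and~\ref{sec:pfverylow}.

\begin{theorem}\label{thm:low}
Under Assumption~\ref{ass}, suppose that $\rho\ge\sqrt\Delta$, $\beta\le\beta_1$ and $k(k')^{10}\le n^{1-\epsilon}$. Then $\tau>n^{c_0L}$ with high probability.
\end{theorem}

\begin{theorem}\label{thm:verylow}
Under Assumption~\ref{ass}, suppose that $\beta_1\le\beta\le\infty$ and $k(k')^{5/2}\le n^{1-\epsilon}$. Then with high probability $\langle X_t,x\rangle=0$ for all $t\le n^{k'}$.
\end{theorem}

\subsection{High Temperature}

The results of this section are proved in Section~\ref{sec:pfhigh}.

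\begin{theorem}\label{thm:high}
Under Assumption~\ref{ass}, suppose that $\rho\le\sqrt\Delta$ and $k^2(k')^{7/2}\le n^{2-\epsilon}$. Then $\tau>n^{c_0L}$ with high probability.
\end{theorem}

For tensor PCA, let $x$ be uniform in $\{\pm1\}^n$, and let $Z$ be an independent order-$p$ tensor of independent standard Gaussians. Consider the single-flip Metropolis chain on $\{\pm1\}^n$ for the weights $e^{-\beta H}$, where
\[ H(v)=-\lambda n\left(\frac{\langle v,x\rangle}{n}\right)^p-n^{-(p-1)/2}\langle Z,v^{\otimes p}\rangle . \]

\begin{theorem}\label{thm:tensor}
Fix $p\ge4$. Suppose that $\beta\lambda\ge1$ and $(1+\beta)(\beta\lambda)^2=o(n^{p-3})$, and put $q_*=\frac12(8\beta\lambda)^{-1/(p-2)}$. With high probability, the uniformly initialized chain satisfies $|\langle X_t,x\rangle|<q_*n$ for all $t\le\exp(nq_*^2/16)$.
\end{theorem}

For example, if $\beta>0$ is fixed and $\lambda=n^a$ with $0<a<(p-3)/2$, the overlap stays $o(n)$ for time $\exp(\Omega(n^{1-2a/(p-2)}))$. In this normalization, polynomial-time algorithms succeed for $a>(p-2)/4$ \cite{MR,HSS}.

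\begin{remark}
Corollary~\ref{cor:cold} and Theorem~\ref{thm:tensor} also hold for Glauber dynamics. One replaces $\min\{y,z\}$ by $yz/(y+z)$ in the conductances and increases $K$ by $\log2$. The proofs use only that this function is monotone and homogeneous of degree one.
\end{remark}

\subsection{Discussion and Future Directions}

We draw two conclusions from these results.
\begin{itemize}
\item A lower bound from a random start does not require an understanding of the out-of-equilibrium dynamics. We never determine which energies the chain reaches. We use only that its total dissipation is small and is spread evenly over the coordinates.
\item The price of a cold start is polynomial in the dissipation budget $K$. This price is the source of our restrictions on $k$ and $k'$.
\end{itemize}

Several problems remain. The window $1<\rho<\Delta$ arises because the diagonal noise can hide a bonus of only $O(\sqrt{\log n})$ per coordinate, and such a bonus dominates the signal only up to overlap $O(\sqrt\Delta)$. Closing the window seems to require using the off-diagonal noise as well. For tensor PCA, the results of \cite{BGJ} on Langevin dynamics suggest the threshold $n^{(p-2)/2}$, which exceeds our bound by a factor $\sqrt n$. Finally, we treat a fixed temperature. A version for annealing schedules would bear on the question of Das and Schramm \cite{DS} whether annealing without time averaging can reach the algorithmic threshold.

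\section{Auxiliary Results}

The first lemma passes from exit laws to hitting times.

\begin{lemma}\label{lem:hit}
Let $c=c[\pi,T,B]$. The Metropolis chain for $\pi$, started from $\nu$, satisfies $\Pr\{\tau_B\le T\}\le2e\,\omega_c(B)$.
\end{lemma}

\begin{proof}
Add at each $v$ a loop whose conductance is $\pi(v)$ times the holding probability of the Metropolis chain. This does not change the exit law. The walk is now the Metropolis chain, stopped before each step with probability $1/(T+1)$ outside $B$ and with probability $1/2$ in $B$. Given a trajectory with $\tau_B\le T$, the walk survives until $\tau_B$ with probability at least $(1+1/T)^{-T}\ge1/e$. It then stops with probability $1/2$.
\end{proof}

The second lemma is the common core of the two stability theorems. It says that an approximate solution of \eqref{eq:green} determines the exit law approximately.

\begin{lemma}\label{lem:approx}
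Let $\tilde c$ be $K$-bounded, let $\omega$ be a probability measure on the terminals, and let $U>0$ be a function equal to $u_*$ at the terminals. Write $\|g\|_U^2=\int_{\tilde c}U(g')^2$. Suppose that for some $\eta\ge0$ and every function $g$ with values in $[0,1]$,
\begin{equation}\label{eq:approx}
\left|\int_{\tilde c}U'g'-\nu(g)+\omega(g)\right|\le\eta^2+\eta\|g\|_U .
\end{equation}
Then $\dTV(\omega_{\tilde c},\omega)\le3\eta$.
\end{lemma}

\begin{proof}
We may assume $\eta\le1/3$. Fix a set $S$ of terminals. At each vertex let $h$ be the probability that the $\tilde c$-walk started there stops in $S$, and extend $h$ linearly along edges. Then $\nu(h)=\omega_{\tilde c}(S)$ and $\omega(h)=\omega(S)$. Since $h$ is harmonic, $\int_{\tilde c}h'f'=0$ for every function $f$ that vanishes at the terminals.

Taking $f=U-u_*$ and applying \eqref{eq:approx} to $h$, we obtain
\[ |\omega_{\tilde c}(S)-\omega(S)|\le\eta^2+\eta\|h\|_U . \]
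It remains to show that $\|h\|_U\le2$. Take $f=(U-u_*)h$ and apply \eqref{eq:approx} to $h^2$. As $\|h^2\|_U\le2\|h\|_U$, this gives
\[ \int_{\tilde c}(U-u_*)(h')^2=-\frac12\int_{\tilde c}U'(h^2)'\le\frac{1+\eta^2}{2}+\eta\|h\|_U . \]
Also $u_*\int_{\tilde c}(h')^2\le u_*\sum_e\tilde c_e\le1$. Hence $\|h\|_U^2\le\frac{14}{9}+\frac13\|h\|_U$, which forces $\|h\|_U\le2$.
\end{proof}

The last lemma says that a small shift of the diagonal hides $x$. From now on, set
\[ \gamma=\frac{\epsilon}{20},\qquad \alpha=\frac{4n^{4\gamma}kk'}{n}. \]
Let $\mathcal A$ be the set of symmetric matrices $A$ with
\[ \max_{i,j}|A_{ij}|\le4\sqrt{\log n},\qquad \max_{v\in S_{k'}}|v^\top Av|\le4(k')^{3/2}\sqrt{\log n}. \]
Let $\mathcal R$ be the event that $G$ satisfies these two bounds with $3$ in place of $4$. Since $v^\top Gv\sim\mathcal N(0,2(k')^2)$, a union bound gives $\Pr(\mathcal R)=1-o(1)$. On $\mathcal R$ we have $G^s\in\mathcal A$ for all $0\le s\le\sqrt{\log n}$. Note also that $\kappa\le\frac\gamma3\sqrt{\log n}$, because $\Delta\to\infty$.

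\begin{lemma}\label{lem:hide}
Let $k\le n/2$, $0\le s\le\gamma\sqrt{\log n}$ and $A\in\mathcal A$. For every $I\subseteq[n]$,
\[ \Pr\{I\subseteq x\mid G^s=A\}\le\big(2n^{4\gamma}k/n\big)^{|I|}. \]
In particular, if $|J|\le2k'$, then $\Pr\{|J\cap x|\ge j\mid G^s=A\}\le\alpha^j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Given $G^s=A$, the law of $x$ on $S_k$ is proportional to $\prod_{i\in x}e^{sA_{ii}/2}$. Any two of the factors $e^{sA_{ii}/2}$ have ratio at most $n^{4\gamma}$. Let $P$ be this law conditioned further on $I_0\subseteq x$, where $|I_0|<k$, and let $i\notin I_0$. Exchanging $i$ and $i'$ in each term,
\begin{align*}
(n-k)P\{i\in x\}&=\sum_{i'\notin I_0\cup\{i\}}P\{i\in x,\ i'\notin x\}\\
&\le n^{4\gamma}\sum_{i'\notin I_0\cup\{i\}}P\{i'\in x,\ i\notin x\}\le n^{4\gamma}k .
\end{align*}
The first claim follows by adding the elements of $I$ one at a time. The second follows by a union bound over the $j$-subsets of $J$.
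\end{proof}

\section{Proof of Theorem \ref{thm:A} and Corollary \ref{cor:cold} - Moderate Perturbations}\label{sec:pfA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $U=u_c$ and $\omega=\omega_c$. By \eqref{eq:green} and the Cauchy--Schwarz inequality,
\begin{align*}
\left|\int_{\tilde c}U'g'-\nu(g)+\omega(g)\right|&=\left|\sum_e(\tilde c_e-c_e)\int_eU'g'\right|\\
&\le\left(\sum_e\frac{(\tilde c_e-c_e)^2}{\tilde c_e}\int_e\frac{(U')^2}{U}\right)^{1/2}\|g\|_U .
\end{align*}
The sum in parentheses equals $\sum_e\frac{(r_e-1)^2}{r_e}\sigma_c(e)$. Now apply Lemma~\ref{lem:approx}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cold}]
We may assume $\chi\le1$. Let $c=c[\pi,T,\emptyset]$, which is deterministic, and let $\tilde c=c[\pi e^V,T,B]$. Both are $K$-bounded. We use the identity $(r-1)^2/r=2(\cosh\log r-1)$.

On an edge between two states $v$ and $w$, the number $\log r_e$ lies between $V(v)$ and $V(w)$. Hence
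\[ (r_e-1)^2/r_e\le2(\cosh V(v)-1)+2(\cosh V(w)-1). \]
On the exit edge at $v$ we have $r_e=e^{V(v)}$ if $v\notin B$. If $v\in B$, then $r_e=Te^{V(v)}$ and $(r_e-1)^2/r_e\le2Te^{|V(v)|}$. In all cases $\E[(r_e-1)^2/r_e]\le4\chi$.

Theorem~\ref{thm:A}, Jensen's inequality and \eqref{eq:budget} give $\E\,\dTV(\omega_{\tilde c},\omega_c)\le12\sqrt{K\chi}$. Moreover, $\E\,\omega_c(B)\le\max_v\Pr\{v\in B\}\le\chi$. By Lemma~\ref{lem:hit},
\[ \Pr\{\tau_B\le T\}\le2e\big(\chi+12\sqrt{K\chi}\big)\le80\sqrt{K\chi}. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:B} - Dominated Perturbations}\label{sec:pfB}

We work with the square root of the potential. For $K$-bounded conductances $c$ write $u=u_c$, $\psi=\sqrt u$ and $\varphi=\log(u/u_*)$, so that $u'=u\varphi'$. If $f$ vanishes at the terminals, then
\begin{equation}\label{eq:gs}
\int_c\big((\psi f)'\big)^2=\int_cu(f')^2+\frac14\int_cu(\varphi')^2f^2+\frac12\nu(f^2).
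\end{equation}
Indeed, expanding the square produces the first two terms and the cross term $\frac12\int_cu'(f^2)'$, which equals $\frac12\nu(f^2)$ by \eqref{eq:green}. This is the usual ground state substitution.

A subscript $t$ will refer to the network $c^t$. Set
\[ a_e=\partial_t\log c_e^t,\qquad A_t=\sum_ea_e^2\,\sigma_{c^t}(e),\qquad \delta^2=2K\int_0^1A_t\,dt . \]

\begin{lemma}\label{lem:speed}
We have $\int_{c^0}\big((\psi_1-\psi_0)'\big)^2\le\delta^2$.
\end{lemma}

\begin{proof}
Fix a point $t$ of differentiability and drop it from the notation. Let $w=(\partial_tu)/u$, which vanishes at the terminals. Differentiating \eqref{eq:green} in $t$ shows that, for every $g$ vanishing at the terminals,
\begin{equation}\label{eq:lin}
\int_c(uw)'g'=-\int_ca\,u'g' .
\end{equation}
We take $g=(1+\varphi)w$. The left side of \eqref{eq:lin} is then
\[ \int_cu\Big[(1+\varphi)(w')^2+(2+\varphi)\varphi'ww'+(\varphi')^2w^2\Big]. \]
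Identity \eqref{eq:green}, applied to $\frac12(2+\varphi)w^2$, reads
\[ \int_cu\Big[(2+\varphi)\varphi'ww'+\tfrac12(\varphi')^2w^2\Big]=\tfrac12\nu\big((2+\varphi)w^2\big). \]
So the left side of \eqref{eq:lin} equals $Q:=Q_1+Q_2+Q_3$, where
\[ Q_1=\int_cu(1+\varphi)(w')^2,\qquad Q_2=\frac12\int_cu(\varphi')^2w^2,\qquad Q_3=\frac12\nu\big((2+\varphi)w^2\big) \]
are nonnegative. The right side of \eqref{eq:lin} is $-\int_cau\varphi'\,[(1+\varphi)w'+\varphi'w]$. Since $\int_ca^2u(\varphi')^2=A_t$ and $\varphi\le4K$, the Cauchy--Schwarz inequality bounds it by
\[ \sqrt{(1+4K)A_tQ_1}+\sqrt{2A_tQ_2}\le\sqrt{(3+4K)A_tQ}. \]
Therefore $Q\le7KA_t$. Now $\partial_t\psi=\psi w/2$, and \eqref{eq:gs} with $f=w$ gives
\[ \int_{c^0}\big((\partial_t\psi)'\big)^2\le\int_{c^t}\big((\partial_t\psi)'\big)^2\le\frac Q4\le2KA_t . \]
The first inequality uses $c^0\le c^t$. The lemma follows by integrating in $t$ and using Minkowski's inequality.
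\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We verify \eqref{eq:approx} for the potential $U=u_1$ of the upper network and the exit law $\omega=\omega_{c^0}$ of the lower network. Let $f=\psi_1/\psi_0-1$. Then $f>-1$, $f$ vanishes at the terminals, and $\psi_0f=\psi_1-\psi_0$. By Lemma~\ref{lem:speed} and \eqref{eq:gs},
\begin{equation}\label{eq:three}
\int_{c^0}u_0(f')^2\le\delta^2,\qquad \int_{c^0}u_0(\varphi_0')^2f^2\le4\delta^2,\qquad \nu(f^2)\le2\delta^2 .
\end{equation}
We cut off the current of the lower network where $u_1$ is small compared with $u_0$. The cutoff is $\zeta=1-\min\{f,0\}^2$, which equals $1$ at the terminals. Let $g$ be a function with values in $[0,1]$.

\emph{The effect of the cutoff.} Identity \eqref{eq:green} for $c^0$ and $\zeta g$ gives
\[ \int_{c^0}\zeta u_0'g'-\nu(g)+\omega(g)=-\nu\big((1-\zeta)g\big)-\int_{c^0}g\,u_0'\zeta' . \]
We have $0\le1-\zeta\le f^2$ and $|\zeta'|\le2|ff'|$. By \eqref{eq:three} and the Cauchy--Schwarz inequality,
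\begin{equation}\label{eq:e1}
\left|\int_{c^0}\zeta u_0'g'-\nu(g)+\omega(g)\right|\le2\delta^2+4\delta^2=6\delta^2 .
\end{equation}

\emph{Replacing $\zeta u_0'$ by $u_1'$.} Since $u_1=(1+f)^2u_0$,
\[ u_1'-\zeta u_0'=u_0\Big[\big((1+f)^2-\zeta\big)\varphi_0'+2(1+f)f'\Big]. \]
The quantity $(1+f)^2-\zeta$ equals $2f(1+f)$ for $f<0$ and $f(2+f)$ for $f\ge0$. In both cases its absolute value is at most $2|f|(1+f)$. Hence
\[ |u_1'-\zeta u_0'|\le2\psi_1\psi_0\big(|f\varphi_0'|+|f'|\big). \]
Using \eqref{eq:three} and then $c^0\le\tilde c$,
\begin{equation}\label{eq:e2}
\left|\int_{c^0}(u_1'-\zeta u_0')g'\right|\le6\delta\left(\int_{c^0}u_1(g')^2\right)^{1/2}\le6\delta\|g\|_U .
\end{equation}

\emph{Replacing $c^0$ by $\tilde c$.} These conductances differ only on $\mathcal J$, where $0\le\tilde c_e-c^0_e\le\tilde c_e\le c^1_e$. Thus
\begin{equation}\label{eq:e3}
\left|\sum_{e\in\mathcal J}(\tilde c_e-c^0_e)\int_eu_1'g'\right|\le\sigma_{c^1}(\mathcal J)^{1/2}\|g\|_U .
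\end{equation}

Adding \eqref{eq:e1}, \eqref{eq:e2} and \eqref{eq:e3} gives \eqref{eq:approx} with $\eta=6\delta+\sigma_{c^1}(\mathcal J)^{1/2}$. Lemma~\ref{lem:approx} completes the proof, since $18\sqrt2\le26$.
\end{proof}

\section{Proof of Theorem \ref{thm:low} - Low Temperature}\label{sec:pflow}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Here $L=\min\{\Delta,\rho\}$. Define
\[ s_*=\frac\gamma3\sqrt{\log n}\,\min\left\{1,\frac{\Delta^{3/2}}{\rho}\right\},\qquad \ell=\left\lfloor\frac{s_*}{\kappa}\right\rfloor+1,\qquad T=n^{\gamma^2L/18}. \]
Then $\ell\le\Delta$ and $T\ge n^{c_0L}$. Since $b=\frac12\rho\sqrt{\log n/\Delta}$, we have
\[ bs_*=\frac\gamma6\min\big\{\rho/\sqrt\Delta,\ \Delta\big\}\log n\le k'\log n . \]
The parameters satisfy
\begin{equation}\label{eq:params}
\kappa+2s_*\le\gamma\sqrt{\log n},\qquad \kappa(\ell-1)\le s_*,\qquad bs_*\ell\ge\log T .
\end{equation}
For the last inequality, use $\ell\ge s_*/\kappa=\gamma\sqrt\Delta/3$ if $\rho\le\Delta^{3/2}$, and $\ell\ge1$ otherwise.

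\emph{The three networks.} Let $B=\{v:m(v)\ge\ell\}$ and
\begin{equation}\label{eq:V}
V(v)=b\kappa\,m(v)(m(v)-1)\,\one\{m(v)\le\ell\}.
\end{equation}
A step changes $m$ by at most one. By \eqref{eq:pi}, our chain can therefore be coupled with the Metropolis chain for $\tilde\pi=\pi^\kappa e^V$ up to and including time $\tau_B$. Also $\tau\ge\tau_B$. Set
\[ \tilde c=c[\tilde\pi,T,B],\qquad c^t=c[\pi^{s(t)},T,\emptyset],\quad\text{where } s(t)=\kappa+2s_*t . \]
By \eqref{eq:params} we have $0\le V\le bs_*m$, so $\pi^\kappa\le\tilde\pi\le\pi^{\kappa+s_*}$. For $v\in B$ we also have $T\le e^{bs_*m(v)}$, so that $\tilde\pi(v)\le\pi^{\kappa+2s_*}(v)/T$. Hence $c^0\le\tilde c\le c^1$.

Whenever $G^{s(t)}\in\mathcal A$, the conductances $c^t$ are $K$-bounded for the deterministic value
\begin{equation}\label{eq:K}
K=4b(k')^{3/2}\sqrt{\log n}+4k'\log n .
\end{equation}
On $\mathcal R$ this holds for all $t\in[0,1]$. As $b\le(k')^2\log^2n$, we have $K\le8(k')^{7/2}\log^3n$.

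\emph{Dissipation on the moving edges.} For an edge $e$, let $m(e)$ be the largest overlap of a state incident to $e$. Then
\[ 0\le\partial_t\log c^t_e\le2bs_*m(e),\qquad \mathcal J\subseteq\{e:m(e)\ge1\}. \]
Fix $t$ and condition on $G^{s(t)}=A\in\mathcal A$. This determines the network $c^t$ and all the numbers $\sigma_{c^t}(e)$. The states incident to $e$ involve at most $2k'$ coordinates, and $\alpha=o(1)$. So Lemma~\ref{lem:hide} gives
\[ \E\big[m(e)^2\mid G^{s(t)}=A\big]\le\sum_{j\ge1}(2j-1)\alpha^j\le C\alpha . \]
Together with \eqref{eq:budget}, this shows that for every $t$,
\[ \E\Big[\one_{\mathcal R}\sum_em(e)^2\sigma_{c^t}(e)\Big]\le C\alpha K . \]

\emph{Conclusion.} Theorem~\ref{thm:B} now yields
\[ \E\big[\one_{\mathcal R}\,\dTV(\omega_{\tilde c},\omega_{c^0})^2\big]\le C\alpha K\big(K(bs_*)^2+1\big)\le C\,\frac{n^{4\gamma}k(k')^{10}\log^8n}{n}=o(1). \]
The law $\omega_{c^0}$ is determined by $G^\kappa$, so Lemma~\ref{lem:hide} also gives $\E[\one_{\mathcal R}\,\omega_{c^0}(B)]\le\alpha$. Therefore $\E\,\omega_{\tilde c}(B)=o(1)$, and Lemma~\ref{lem:hit} shows that $\Pr\{\tau_B\le T\}=o(1)$.
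\end{proof}

\section{Proof of Theorem \ref{thm:verylow} - Very Low Temperature}\label{sec:pfverylow}

Let $F(v)=v^\top G^\kappa v$ and $T=n^{k'}$. In this section $(X_t)$ denotes the uniformly initialized Metropolis chain for $e^{bF}$. At step $t$, an independent random number selects the proposal $w$, which is accepted if and only if $F(w)\ge F(X_{t-1})-\xi_t/b$. The $\xi_t$ are independent standard exponentials, and $1/b=0$ if $b=\infty$.

On states with $m(v)\le1$ we have $F=-\sqrt n\,H$. So this chain agrees with the chain of Section~\ref{sec:model} up to and including the first time that it contains a planted coordinate. Let $\mathcal U=\bigcup_{t\le T}X_t\subseteq[n]$. We must show that $\mathcal U\cap x=\emptyset$ with high probability.

Put
\[ \eta=\frac{5k'\log n}{b},\qquad a=\frac1{k'\sqrt{\log n}} . \]
Since $b\ge(k')^2\log^2n$, we have $\eta\le a/2$. Let $\mathcal M$ be the event that $F(X_t)\ge F(X_s)-\eta$ for all $s<t\le T$. If $b=\infty$, it always holds. Otherwise, by reversibility, the probability of moving from $v$ to $w$ in any given number of steps is at most $e^{b(F(w)-F(v))}$. Summing over $s$, $t$ and $w$ gives $\Pr(\mathcal M^c)\le T^2n^{k'}e^{-b\eta}=n^{-2k'}$.

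\begin{lemma}\label{lem:few}
We have $\E\big[|\mathcal U|\,\one_{\mathcal R\cap\mathcal M}\big]\le C(k')^{5/2}\log n$.
\end{lemma}

\begin{proof}
For $j\notin X_0$, let $t_j$ be the first time at which the chain contains $j$, and on $\{t_j\le T\}$ let
\[ \Gamma_j=F(X_{t_j})-\max_{s<t_j}F(X_s). \]
We claim that
\begin{equation}\label{eq:iso}
\Pr\big(\{j\in\mathcal U\setminus X_0\}\cap\mathcal R\cap\mathcal M\big)\le e^4\Pr\{j\in\mathcal U\setminus X_0,\ \Gamma_j\ge a/2\}.
\end{equation}

Condition on $x$, on $X_0\not\ni j$, on the random numbers that drive the chain, and on the entries of $G$ outside row and column $j$. What remains random is the $j$th row $g$ of $G$. Let $\bar X$ be the chain that uses the same random numbers but rejects every proposal containing $j$. It does not depend on $g$, and $X_s=\bar X_s$ for $s<t_j$.

For $w\subseteq[n]\setminus\{j\}$ of size $k'-1$, define two sets of rows:
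\begin{align*}
\mathcal F_w&=\big\{g:\ t_j\le T,\ X_{t_j}=w\cup\{j\},\ \Gamma_j\ge-\eta,\ \|g\|_\infty\le3\sqrt{\log n}\big\},\\
\mathcal F'_w&=\big\{g:\ t_j\le T,\ X_{t_j}=w\cup\{j\},\ \Gamma_j\ge a/2\big\}.
\end{align*}
Let $z_w\in\mathbb R^n$ have entries $a/2$ on $w$, entry $-a(k'-2)$ at $j$, and zeros elsewhere. The value $F(w'\cup\{j\})$ depends on $g$ through $g_j+2\sum_{i\in w'}g_i$. Replacing $g$ by $g+z_w$ therefore changes it by $a(|w\cap w'|-k'+2)$. This change equals $a$ for $w'=w$ and is at most $0$ for all other $w'$.

Let $g\in\mathcal F_w$, and let $t_0\le t_j$ be the first step at which $\bar X$ proposes $w\cup\{j\}$. After the replacement, all proposals containing $j$ before step $t_0$ are still rejected. The proposal at step $t_0$ now has value at least $\max_{s<t_0}F(\bar X_s)-\eta+a$, so it is accepted, with $\Gamma_j\ge a/2$. Thus $\mathcal F_w+z_w\subseteq\mathcal F'_w$.

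For $\|g\|_\infty\le3\sqrt{\log n}$, the ratio of the Gaussian density at $g+z_w$ to the density at $g$ is at least
\[ \exp\big(-3ak'\sqrt{\log n}-a^2(k')^2\big)\ge e^{-4}. \]
Hence $\Pr(\mathcal F_w)\le e^4\Pr(\mathcal F'_w)$. The sets $\mathcal F'_w$ are disjoint, and the event on the left of \eqref{eq:iso} implies $g\in\bigcup_w\mathcal F_w$. Summing over $w$ proves \eqref{eq:iso}.

Distinct coordinates $j$ have distinct times $t_j$, and each $j$ with $\Gamma_j\ge a/2$ raises the running maximum of $F$ by at least $a/2$. So there are at most $(4/a)\max_v|F(v)|$ such coordinates. The Gaussian maximal inequality gives $\E\max_v|F(v)|\le C(k')^{3/2}\sqrt{\log n}$. The lemma follows by summing \eqref{eq:iso} over $j$ and adding the $k'$ coordinates of $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:verylow}]
By Lemma~\ref{lem:few} and Markov's inequality, with high probability $G^\kappa\in\mathcal A$ and $|\mathcal U|\le n^\gamma(k')^{5/2}$. Given $G^\kappa$, the set $\mathcal U$ is independent of $x$. On this event, Lemma~\ref{lem:hide} therefore bounds the conditional probability that $\mathcal U$ meets $x$ by
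\[ n^\gamma(k')^{5/2}\cdot\frac{2n^{4\gamma}k}{n}\le2n^{5\gamma-\epsilon}=o(1). \qedhere \]
\end{proof}

\section{Proof of High Temperature Results}\label{sec:pfhigh}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Here $L=\Delta/\max\{1,\rho\}\to\infty$ and $b\le\frac12\sqrt{\log n}$. Let $\ell=\lfloor\gamma L\rfloor$ and $T=n^{\gamma\ell/2}$. Then $2\le\ell\le\Delta$ and $T\ge n^{c_0L}$. Let $B=\{v:m(v)\ge\ell\}$ and define $V$ by \eqref{eq:V}. As in Section~\ref{sec:pflow}, it suffices to bound $\tau_B$ for the Metropolis chain for $\pi^\kappa e^V$.

Since $b\kappa=\rho\log n/(2\Delta)$, we have $b\kappa\ell\le\frac\gamma2\log n$. Hence $0\le V\le\frac\gamma2m\log n$, and $V=0$ when $m\le1$.

Condition on $G^\kappa=A\in\mathcal A$. The weights $\pi^\kappa$ are then fixed, while $(V,B)$ is random through $x$. Corollary~\ref{cor:cold} applies with $K$ as in \eqref{eq:K}, and now $K\le6(k')^{3/2}\log n$. The hypothesis gives $kk'\le n^{1-\epsilon/2}$, so $n^\gamma\alpha\le1/2$. By Lemma~\ref{lem:hide},
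\[ \chi\le2\max_v\E\big[n^{\gamma m(v)}\one\{m(v)\ge2\}\mid G^\kappa=A\big]\le2\sum_{j\ge2}(n^\gamma\alpha)^j\le4(n^\gamma\alpha)^2 . \]
Therefore
\[ K\chi\le C\,n^{10\gamma}\log n\cdot\frac{k^2(k')^{7/2}}{n^2}\le Cn^{-\epsilon/2}\log n=o(1), \]
uniformly in $A\in\mathcal A$. Since $G^\kappa\in\mathcal A$ with high probability, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
The noise term of $H(v)$ is Gaussian with variance $n$. With high probability it is at most $2n$ in absolute value for all $v$. Fix such a $Z$, and let $\pi$ be the Gibbs weights of the noise term alone. Write $q(v)=\langle v,x\rangle/n$, and set
\[ B=\{|q|\ge q_*\},\qquad V=\beta\lambda n\,q^p\,\one\{|q|\le2q_*\},\qquad T=e^{nq_*^2/16}. \]
The hypotheses give $q_*\le1/2$ and $nq_*^2=\Omega\big(((1+\beta)n)^{1/(p-2)}\big)$. In particular $q_*\ge2/n$, so the chain agrees with the Metropolis chain for $\pi e^V$ up to time $\tau_B$.

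By the choice of $q_*$ we have $|V|\le nq^2/8$. Thus Corollary~\ref{cor:cold} applies with $K=C(1+\beta)n$. For fixed $v$, the variable $\sqrt n\,q(v)$ is a normalized sum of independent signs, so $\E e^{nq(v)^2/4}\le\sqrt2$. Using $\cosh V-1\le V^2e^{|V|}$, we find
\begin{align*}
\chi&\le(\beta\lambda)^2n^{2-p}\,\E\big[(nq^2)^pe^{nq^2/8}\big]+T\,\E\big[e^{nq^2/8}\one\{|q|\ge q_*\}\big]\\
&\le C_p(\beta\lambda)^2n^{2-p}+\sqrt2\,e^{-nq_*^2/16},
\end{align*}
where $C_p$ depends only on $p$. The first term is $o(1/K)$ by hypothesis. The second is $o(1/K)$ because $nq_*^2$ is at least a constant times a positive power of $K$. Hence $\Pr\{\tau_B\le T\}=o(1)$.
\end{proof}

\appendix

\section{Additional Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Passing to subsequences, we may assume that one of three cases holds for all $n$. If $\rho\le\sqrt\Delta$, we apply Theorem~\ref{thm:high}. If $\rho\ge\sqrt\Delta$ and $\beta\le\beta_1$, we apply Theorem~\ref{thm:low}. If $\beta\ge\beta_1$, we apply Theorem~\ref{thm:verylow}, noting that $k'\ge\Delta\ge L$. The sparsity condition of each of these theorems follows from $k(k')^{10}\le n^{1-\epsilon}$.
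\end{proof}

\end{document}
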